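\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\fkg}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
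\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Higher rank lattices in discrete groups of infinite covolume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nori asked when a Zariski dense discrete subgroup of a semisimple Lie group $G$ which contains a lattice of a subgroup $H$ has to be a lattice in $G$. For $H$ of higher rank, the known examples where this fails lie in special or projective linear groups of larger rank than $H$.

We construct examples with $H$ and $G$ both simple of real rank two, and real and $p$-adic examples where $H$ and $G$ have the same, arbitrarily large, rank. We deduce that, with at most $21$ exceptions, every simple Lie group of higher rank has a Zariski dense discrete subgroup of infinite covolume which contains an irreducible higher rank lattice.
\end{abstract}

\maketitle

\setcounter{section}{-1}
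\section{Introduction}

A Zariski dense discrete subgroup of a simple Lie group of higher rank is often forced to be a lattice as soon as it contains a lattice of a suitable smaller group. For horospherical subgroups this was conjectured by Margulis and proved by Oh~\cite{Oh} and by Benoist and Miquel~\cite{BM}. In 1983 Nori asked for conditions on a pair $H\subset G$ under which every Zariski dense discrete subgroup of $G$ that meets $H$ in a lattice is a lattice in $G$. See \cite{CV} and Fisher's survey \cite{Fisher}, Question~8.3.

Chatterji and Venkataramana \cite{CV} proved this property for many pairs with $H$ semisimple of higher rank, the lattice in $H$ being irreducible. They also showed that it fails when $H$ and $G$ have rank one, and asked whether it always holds when $H$ and $G$ are simple of higher rank (\cite{CV}, Question~2). Danciger, Gu\'eritaud and Kassel (\cite{DGK}, Thm.~1.6, Cor.~1.9) used convex projective geometry to give counterexamples in $G=\PGL_d(\BR)$. Recently Tsouvalas (\cite{Ts}, Thm.~1.2) gave counterexamples in $G=\SL_d(F)$ for non-archimedean local fields $F$.

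A proper semisimple subgroup of a split group of type $A$ has smaller rank, so in these examples the rank of $G$ exceeds that of $H$. This leaves the question open when the two ranks agree, and in particular in the smallest possible case, where $G$ has real rank two. It also leaves open in which simple Lie groups such examples exist at all. In this paper we show that the answer is negative in equal rank and in real rank two, and we solve the second problem for all but finitely many groups.

Let us make this precise. By a simple Lie group we mean the group of real points of a connected algebraic group over $\BR$ whose Lie algebra is simple over $\BR$. Complex groups are regarded as real groups, also for the purpose of Zariski density. We say that a subgroup $\Gamma\subset G$ \emph{extends freely} in $G$ if there is a finitely generated free group $1\ne \Phi\subset G$ such that $\Delta=\langle\Gamma,\Phi\rangle$ is the free product $\Gamma * \Phi$ and is discrete and Zariski dense in $G$. If $G$ has higher rank and $\Gamma$ is a lattice in a non-compact closed subgroup $H$, then $\Delta$ has infinite covolume and $\Delta\cap H=\Gamma$ (Lemma~\ref{lem-consequences}).

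Our first result is

\begin{theorem}\label{intro-equal}{\rm (Theorem~\ref{thm-equal})}
For the following pairs, $H$ and $G$ have the same real rank, and every lattice in $H$ extends freely in $G$:
\begin{enumerate}
\item $H=\SO_0(2,n)$ and $G=\SU(2,q)$, where $2\le n<q$;
\item $H=\prod_{j=1}^r\SO_0(1,n_j)$ and $G=\SO(r,q)$, where $r\ge 2$, $n_j\ge 2$ and $q>\sum_j n_j$.
\end{enumerate}
\end{theorem}

For $n\ge 3$ both groups in (1) are simple of real rank two. For instance, a subgroup of finite index in $\Sp_4(\BZ)$ is a free factor of a Zariski dense subgroup of infinite index in an arithmetic lattice of $\SU(2,4)$ (Example~\ref{ex-thin}). Part (2) applies to all Hilbert modular groups. These examples are small enough to be moved into almost every simple Lie group.

\begin{theorem}\label{intro-all}{\rm (Sections~\ref{sec:classical} and~\ref{sec:exceptional})}
Let $G$ be a simple Lie group of real rank $\ge 2$ which is not locally isomorphic to one of the $21$ groups
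\begin{gather*}
\SL_m(\BR)\ (3\le m\le 6),\quad \SL_m(\BC),\ \SL_m(\BH)\ (m=3,4),\\
\Sp_{2m}(\BR),\ \Sp_{2m}(\BC)\ (2\le m\le 4),\\
\SU(2,2),\quad \Sp(2,2),\quad \SO(3,4),\quad \SO(4,4),\quad G_{2(2)},\quad G_2(\BC),\quad E_{6(-26)}.
\end{gather*}
Then $G$ has a semisimple subgroup $H$ of real rank two and a Zariski dense discrete subgroup of infinite covolume which meets $H$ in an irreducible lattice. One can take $H$ simple, except possibly for the groups $\SO(2,q)$, $\SO(3,q)$ and finitely many others.
\end{theorem}

The first assertion covers every simple Lie group of real rank $\ge 6$. Some exceptions are necessary, since $\SL_3(\BR)$ has no proper semisimple subgroup of rank two. We do not determine which of the other twenty groups are true exceptions, nor do we classify the pairs $H\subset G$ for which Nori's property holds.

Over non-archimedean fields there are examples of equal rank with $H$ simple of any rank, and one only has to enlarge the field.

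\begin{theorem}\label{intro-padic}{\rm (Theorem~\ref{thm-padic})}
Let $F$ be a non-archimedean local field, let $n\ge 2$, and let $E=F(\theta)$ be a finite extension of degree $\ge n^2-1$.
\begin{enumerate}
\item The free product of any two discrete subgroups of $\PGL_n(F)$ embeds as a discrete subgroup of $\PGL_n(E)$.
\item If $F$ has characteristic $0$ and $n\ge 3$, then every lattice in $\SL_n(F)$ without non-trivial scalar matrices extends freely in $\SL_n(E)$, regarded as a group over $F$.
\end{enumerate}
\end{theorem}

Hence in positive characteristic the class of discrete subgroups of $\PGL_n(F)$ is closed under free products. Similarly, for every integral domain $R$ the group $\PSL_n(R[t])$ contains the free product of two copies of itself (Corollaries~\ref{cor-local} and~\ref{cor-poly}). The embeddings of free products in \cite{Ts}, Thm.~1.1 and Cor.~1.3, use matrices of size $\binom{4n^2+2n}{2n}+1$.

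Conjugating by a generic matrix is a classical way to produce linear free products, see Nisnevich~\cite{Nis} and Shalen~\cite{Sha}. To get discreteness it is enough to have a matrix coefficient which vanishes at the identity and is comparable to the norm on $\Gamma\setminus\{1\}$. This criterion, and the device of adding a trivial summand to make the coefficient vanish at the identity, appear in \cite{Ts}, Prop.~2.3. Our Section~\ref{sec:transverse} is a variant of that ping-pong argument.

The main point here is to find such a coefficient without increasing the rank. We use a flag defined over a larger field which is in general position with respect to all the relevant rational objects. Over $F$ it lies above a point of Drinfeld's upper half space \cite{Dr}. (The model over a finite field is a point of the Deligne-Lusztig variety of a Coxeter element, which is opposite to every rational flag by \cite{Lu}, Cor.~2.5.) For $\SO_0(2,n)$, a point of the Hermitian symmetric domain plays the same role. In Theorem~\ref{intro-equal}~(2) the coefficient is positive instead, which is an instance of the convexity exploited in \cite{DGK}.

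\emph{Outline of the paper.} Section~1 contains the ping-pong estimate and a criterion for a group to extend freely. Section~2 treats real groups and proves Theorems~\ref{intro-equal} and~\ref{intro-all}. Section~3 deals with non-archimedean fields and polynomial rings.

\section{Preliminaries}

\subsection{Notation}

In this section $k$ is either $\BR$ or a field with a non-trivial non-archimedean absolute value, and $V$ is a finite-dimensional $k$-vector space. We fix a Euclidean norm on $V$ in the first case, and the maximum norm for some basis in the second. The operator norm is also written $\|\cdot\|$. For $x\in\GL(V)$ let
\[
\nu(x)=\|x\|\cdot|\det x|^{-1/\dim V}.
\]
This defines a continuous function on $\PGL(V)$ with $\nu\ge 1$ and $\nu(1)=1$.

We also fix a non-trivial homomorphism $u\colon k\to\SL(V)$ which is given by a polynomial,
\[
u(\lambda)=\lambda^dN+(\text{terms of lower degree}),\qquad d\ge 1,\quad 0\ne N\in\End(V).
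\]
We call $d$ the degree and $N$ the leading coefficient of $u$. The identity $u(\lambda)u(-\lambda)=1$ shows that $N^2=0$.

\subsection{Transverse sets}\label{sec:transverse}

\begin{definition}
For $x\in\GL(V)$ let
\[
\tau(x)=\inf\Big\{\frac{\|Nxw\|}{\|x\|\,\|w\|};\ 0\ne w\in NV\Big\}.
\]
This depends only on the class of $x$ in $\PGL(V)$. A subset $S$ of $\GL(V)$ or of $\PGL(V)$ is called \emph{transverse} (to $u$) if $\tau$ has a positive lower bound on $S$.
\end{definition}

Transversality is unchanged if the norm is replaced by an equivalent one. We have $\tau(x)>0$ if and only if $Nx$ is injective on $NV$. Since $Nxw=N(x-1)w$ for $w\in NV$, a transverse set avoids a neighborhood of $1$ in $\PGL(V)$.

\begin{lemma}\label{lem-product}
Let $S\subset \GL(V)$ be transverse. There exists $T>0$ with the following property. Let $m\ge 1$ and
\[
g=x_m\,u(\lambda_m)\,x_{m-1}\cdots x_1\,u(\lambda_1)\,x_0,
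\]
where $x_1,\dots,x_{m-1}\in S$, $x_0,x_m\in S\cup\{1\}$, and $|\lambda_i|\ge T$ for all $i$. Then
\[
\nu(g)\ge 2^m\prod_{i=0}^m\nu(x_i).
\]
\end{lemma}

\begin{proof}
Choose $0<c<\|N\|$ with $\tau\ge c$ on $S$, and let $\varepsilon=c/(2\|N\|)<1/2$. Choose $B\ge 1$ such that $\|u(\lambda)-\lambda^dN\|\le B|\lambda|^{d-1}$ whenever $|\lambda|\ge 1$. Let $T=\max(1,4B/(\varepsilon c))$.

Suppose that $y\in V$, $x\in\GL(V)$ and $\rho>0$ satisfy
\begin{equation}\label{eq-in}
\|y\|\le 2\rho,\qquad \|Nxy\|\ge \tfrac c2\,\|x\|\,\rho.
\end{equation}
For $|\lambda|\ge T$ write $u(\lambda)xy=w+z$ with $w=\lambda^dNxy$. Then
\[
\|w\|\ge \tfrac{2B}{\varepsilon}\,|\lambda|^{d-1}\|x\|\,\rho,\qquad \|z\|\le 2B\,|\lambda|^{d-1}\|x\|\,\rho,
\]
and therefore
\begin{equation}\label{eq-out}
w\in NV,\qquad \|z\|\le\varepsilon\|w\|,\qquad \|w\|\ge\tfrac2\varepsilon\,\|x\|\,\rho.
\end{equation}
For every $x'\in S$ it follows that
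\[
\|Nx'(w+z)\|\ge (c-\varepsilon\|N\|)\,\|x'\|\,\|w\|=\tfrac c2\,\|x'\|\,\|w\|.
\]
So \eqref{eq-in} holds again, with $(w+z,x',\|w\|)$ in place of $(y,x,\rho)$.

To start, choose $y\ne 0$ with $\|Nx_0y\|\ge c\|x_0\|\|y\|$, and let $\rho=\|y\|$. If $x_0\in S$, any non-zero $y\in NV$ will do, and if $x_0=1$, such a $y$ exists because $c<\|N\|$. After $m$ steps we obtain $gy=x_m(w+z)$, where $w\in NV$, $\|z\|\le\varepsilon\|w\|$ and
\[
\|w\|\ge (2/\varepsilon)^m\,\|x_{m-1}\|\cdots\|x_0\|\,\|y\|.
\]
If $x_m\in S$, then $\|gy\|\ge\|Ngy\|/\|N\|\ge\varepsilon\|x_m\|\|w\|$. If $x_m=1$, then $\|gy\|\ge(1-\varepsilon)\|w\|\ge\varepsilon\|w\|$. In both cases $\|g\|\ge 2^m\prod_i\|x_i\|$. The lemma follows because $\det g=\prod_i\det x_i$.
\end{proof}

\subsection{Free products}

\begin{proposition}\label{prop-free}
Let $\Gamma_1,\Gamma_2\subset\PGL(V)$ be subgroups such that $\Gamma_1\setminus\{1\}$ and $\Gamma_2\setminus\{1\}$ are transverse. If $|\lambda|$ is sufficiently large, then $\Gamma_1$ and $u(\lambda)\Gamma_2u(-\lambda)$ generate their free product, and this group is discrete in $\PGL(V)$.
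\end{proposition}

\begin{proof}
An element of $\Gamma_1*\Gamma_2$ which does not lie in $\Gamma_1$ is mapped to a product $g$ as in Lemma~\ref{lem-product}, so that $\nu(g)\ge 2$. The set $\Gamma_1\setminus\{1\}$ avoids a neighborhood of $1$ because it is transverse. Thus some neighborhood of $1$ contains the image of no non-trivial element of $\Gamma_1*\Gamma_2$.
\end{proof}

The next statement is the source of all our Zariski dense groups.

\begin{proposition}\label{prop-dense}
Let $k$ be $\BR$ or a finite extension of $\mathbb Q_p$. Let $\bG\subset\SL(V)$ be a connected algebraic $k$-group whose Lie algebra $\fkg$ is simple over $k$, and suppose that $G=\bG(k)$ contains $u(k)$. Let $\Gamma\subset G$ be an infinite subgroup such that $\Gamma\setminus\{1\}$ is transverse. Then $\Gamma$ extends freely in $G$.

More precisely, every Zariski dense subgroup $\Lambda\subseteq G$ contains elements $a_1,\dots,a_s$ such that, for $|\lambda|$ sufficiently large, one can take $\Phi$ to be the free group with basis
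\[
g_j=u(j\lambda)\,a_j\,u(j\lambda),\qquad j=1,\dots,s.
\]
\end{proposition}

\begin{proof}
As $G$ is Zariski dense in $\bG$, it is enough to prove the second assertion. The condition that $Na$ and $Na^{-1}$ be injective on $NV$ defines a Zariski open subset $U$ of $\bG$. It contains $\Gamma\setminus\{1\}$, so it is non-empty, and $\Lambda\cap U$ is Zariski dense. Let $\mathcal A\subseteq\End(\fkg)$ be the linear span of $\Ad(G)$. By density we can choose $a_1,\dots,a_s\in\Lambda\cap U$ such that the $\Ad(a_j)$ form a basis of $\mathcal A$. The set
\[
S=(\Gamma\setminus\{1\})\cup\{a_1^{\pm1},\dots,a_s^{\pm1}\}
\]
is transverse. Let $T$ be given by Lemma~\ref{lem-product}, and assume that $|i\lambda|\ge T$ for $i=1,\dots,2s$.

Consider a reduced word in the free product of $\Gamma$ with the free group on $s$ letters, and assume that it does not lie in $\Gamma$. Its value in $G$ is
\[
\delta=\gamma_0\,g_{j_1}^{e_1}\,\gamma_1\cdots g_{j_l}^{e_l}\,\gamma_l,\qquad l\ge 1,\quad e_i=\pm1,\quad\gamma_i\in\Gamma,
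\]
where $e_ij_i+e_{i+1}j_{i+1}\ne0$ whenever $0<i<l$ and $\gamma_i=1$. Substitute $g_j^e=u(ej\lambda)a_j^eu(ej\lambda)$, and merge the two adjacent values of $u$ wherever such a $\gamma_i$ is trivial. The result is a product as in Lemma~\ref{lem-product} with $m\ge l+1$. Hence
\begin{equation}\label{eq-growth}
\nu(\delta)\ge 2^{l+1}\prod_{i=0}^l\nu(\gamma_i).
\end{equation}
As in Proposition~\ref{prop-free}, we conclude that $\Delta=\langle\Gamma,g_1,\dots,g_s\rangle$ is discrete and is the asserted free product.

The determinant of $(\Ad(g_j))_j$ with respect to the basis $(\Ad(a_j))_j$ is a polynomial in $\lambda$ which takes the value $1$ at $\lambda=0$. So for $|\lambda|$ large, the $\Ad(g_j)$ span $\mathcal A$. The Lie algebra of the Zariski closure of $\Delta$ is then stable under $\Ad(G)$, hence is an ideal of $\fkg$. It is non-zero since $\Gamma$ is infinite. Therefore it equals $\fkg$, and $\Delta$ is Zariski dense.
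\end{proof}

\begin{lemma}\label{lem-consequences}
Let $G$ be as in Proposition~\ref{prop-dense}, of $k$-rank $\ge2$. Let $\Gamma$ be a lattice in a non-compact closed subgroup $H\subset G$, and let $\Delta=\Gamma*\Phi\subset G$ be discrete, with $\Phi\ne1$ free. Then $\Delta\cap H=\Gamma$, and $\Delta$ is not a lattice in $G$.
\end{lemma}

\begin{proof}
The lattice $\Gamma$ is infinite and has finite index in the discrete subgroup $\Delta\cap H$ of $H$. So $\Gamma\cap\delta\Gamma\delta^{-1}$ is infinite for $\delta\in\Delta\cap H$. In a free product this forces $\delta\in\Gamma$. Lattices in $G$ have Kazhdan's property (T) (\cite{BHV}, Thms.~1.6.1, 1.7.1) and hence finite abelianization, whereas $\Delta$ surjects onto $\BZ$.
\end{proof}

\begin{remark}
Suppose that $\Gamma$ is finitely generated and undistorted, i.e., $\log\nu(\gamma)\ge\alpha|\gamma|-\beta$ for some $\alpha,\beta>0$, where $|\gamma|$ is the word length. Since $\log\nu\ge0$, we get $\log\nu(\gamma)+\frac12\log2\ge\alpha'|\gamma|$ for some $0<\alpha'\le\frac12\log 2$. Then \eqref{eq-growth} gives $\log\nu(\delta)\ge\alpha'|\delta|$, so $\Delta$ is undistorted as well. By \cite{LMR} this applies to all irreducible higher rank lattices $\Gamma$ considered below.
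\end{remark}

\section{The real case}

\subsection{The group $\SO_0(2,n)$}\label{sec:hermitian}

Let $n\ge2$. We equip $V=\BC^{n+3}$ with its standard norm and with the Hermitian form
\[
h(z,z')=z_1\bar z'_1+z_2\bar z'_2-\sum_{j=3}^{n+2}z_j\bar z'_j-2z_{n+3}\bar z'_{n+3}
\]
of signature $(2,n+1)$. The group $H=\SO_0(2,n)$ acts by real matrices on the first $n+2$ coordinates and trivially on the last one. This embeds $H$ in $\SU(h)\cong\SU(2,n+1)$. Let
\[
v_0=e_1+ie_2,\qquad v=v_0+e_{n+3},\qquad Nz=i\,h(z,v)\,v.
\]
The vector $v$ is isotropic and $N$ is skew-adjoint for $h$. So $N^2=0$, and $u(\lambda)=1+\lambda N$ lies in $\SU(h)$ for all $\lambda\in\BR$. We apply Section~1 to the real vector space $V$. Since $NV=\BC v$, we have
\[
\tau(x)=|h(xv,v)|/\|x\|\qquad\text{for }x\in H.
\]

\begin{lemma}\label{lem-hermitian}
For all $x\in H$ we have $\tau(x)\ge\frac12(1-\|x\|^{-1})^2$.
\end{lemma}

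\begin{proof}
Let $K=\SO(2)\times\SO(n)$. By the Cartan decomposition we can write $x=\kappa a\kappa'$ with $\kappa,\kappa'\in K$, where $a$ is the product of hyperbolic rotations with parameters $t_1$, $t_2$ in the planes $\langle e_1,e_3\rangle$ and $\langle e_2,e_4\rangle$. Then $\|x\|=e^t$ with $t=\max(|t_1|,|t_2|)$.

The group $K$ acts on the line $\BC v_0$ by a unitary character $\chi$. Therefore
\[
h(xv,v)=h(xv_0,v_0)-2=\chi(\kappa)\chi(\kappa')(\cosh t_1+\cosh t_2)-2.
\]
The absolute value of this is at least $\cosh t-1=\frac12e^t(1-e^{-t})^2$.
\end{proof}

\begin{remark}
The line $\BC v_0$ is the base point of the symmetric domain $H/K$ in its realization inside the complex quadric. It matters that $H$ is connected. On the other component of $\SO(2,n)$ the sum $\cosh t_1+\cosh t_2$ is replaced by a difference, which vanishes along a wall.
\end{remark}

\subsection{Products of groups of rank one}\label{sec:products}

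Let $r\ge2$ and $n_j\ge 2$, and let $H=\prod_{j=1}^r\SO_0(1,n_j)$. Let $b_j$ be the standard symmetric bilinear form of signature $(1,n_j)$ on $\BR^{1+n_j}$, and let $o_j$ be the first basis vector, so that $b_j(o_j,o_j)=1$. We equip
\[
V=\BR^{1+n_1}\oplus\dots\oplus\BR^{1+n_r}\oplus\BR
\]
with its standard norm, and with the form $b$ which is the orthogonal sum of the $b_j$ and of the form $(y,y')\mapsto-ryy'$. Then $H\subset\SO(b)\cong\SO(r,1+\sum_j n_j)$, and the vector $v=(o_1,\dots,o_r,1)$ is isotropic.

Choose $e$ in the first summand with $b(e,o_1)=0$ and $b(e,e)=-1$, and define $X\in\so(b)$ by
\[
Xz=b(z,v)\,e-b(z,e)\,v.
\]
Then $X^2z=b(z,v)v$ and $X^3=0$. So $u(\lambda)=\exp(\lambda X)\in\SO(b)$ has degree $2$, and its leading coefficient $N=X^2/2$ has image $\BR v$.

\begin{lemma}\label{lem-products}
For all $x\in H$ we have $\tau(x)\ge\frac14(1-\|x\|^{-1})^2$.
\end{lemma}

\begin{proof}
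Write $x=(x_j)_j$ and $b_j(x_jo_j,o_j)=\cosh t_j$ with $t_j\ge0$. Then $\|x\|=e^t$ with $t=\max_jt_j$, and
\[
2\,\|x\|\,\tau(x)=|b(xv,v)|=\sum_j(\cosh t_j-1)\ge\cosh t-1.\qedhere
\]
\end{proof}

\subsection{Pairs of equal rank}

\begin{proposition}\label{prop-real-transverse}
Let $H$, $V$, $u$ be as in Section~\ref{sec:hermitian} or Section~\ref{sec:products}, and let $\Gamma\subset H$ be discrete. After conjugating $\Gamma$ by an element of $H$, the set $\Gamma\setminus\{1\}$ is transverse. If $\Gamma$ is torsion-free, no conjugation is needed.
\end{proposition}

\begin{proof}
The elements of norm $1$ in $H$ form a maximal compact subgroup $K$. Only finitely many elements of $\Gamma$ have norm $\le2$. Hence Lemmas~\ref{lem-hermitian} and~\ref{lem-products} show that $\Gamma\setminus K$ is transverse. This settles the torsion-free case.

As $H$ has no compact factors, the fixed point set in $H/K$ of a non-central element is closed and nowhere dense. By Baire's theorem we can conjugate the countable group $\Gamma$ so that $\Gamma\cap K$ is central in $H$. In Section~\ref{sec:products} the center is trivial. In Section~\ref{sec:hermitian} the only possible central element $x\ne1$ is $-1\in\SO_0(2,n)$, for which $h(xv,v)=-4\ne0$.
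\end{proof}

The following lemma lets us pass to larger ambient groups.

\begin{lemma}\label{lem-transfer}
Let $G_0$ be a group acting linearly on real vector spaces $V$ and $V'$. Let $u\colon\BR\to G_0$ be a homomorphism which is polynomial on both, of degree $d\ge1$ on $V$, and let $S\subset G_0$ be transverse on $V$. Suppose that there are an integer $a\ge1$ and a decomposition $V'=V_1\oplus V_2$ of $G_0$-modules such that
\begin{enumerate}
\item $V_1$ is a non-zero direct sum of copies of $V^{\otimes a}$,
\item $u$ has degree $<ad$ on $V_2$,
\item there is $C\ge1$ with $\|x\|_{V_2}\le C\|x\|_V^a$ for all $x\in S$.
\end{enumerate}
Then $S$ is transverse on $V'$.
\end{lemma}

\begin{proof}
Give $V^{\otimes a}$ the tensor product of the Euclidean structures, and make all the direct sums orthogonal. By (1) and (2), the leading coefficient $N'$ of $u$ on $V'$ is $N^{\otimes a}$ on each copy of $V^{\otimes a}$, and is $0$ on $V_2$. The smallest singular value of $Nx|_{NV}$ is $\tau(x)\|x\|_V$, so that of $N'x|_{N'V'}$ is $\tau(x)^a\|x\|_V^a$. By (3) we have $\|x\|_{V'}\le C\|x\|_V^a$. So on $S$, the function $\tau$ for $V'$ is at least $\tau(x)^a/C$.
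\end{proof}

If $G_0$ acts on $V$ with determinant $1$, the hypotheses hold in particular when $V'$ is a sum of copies of $V$ (at least one) and of a trivial module.

\begin{theorem}\label{thm-equal}
Let $H\subset G$ be one of the pairs in Theorem~\ref{intro-equal}. Then every infinite discrete subgroup of $H$ extends freely in $G$.
\end{theorem}

\begin{proof}
The assertion is invariant under conjugation. The standard module of $G$ is the sum of a trivial module and of the module $V$ of Section~\ref{sec:hermitian} or~\ref{sec:products}, respectively. Now apply Proposition~\ref{prop-real-transverse}, Lemma~\ref{lem-transfer} and Proposition~\ref{prop-dense}.
\end{proof}

\begin{example}\label{ex-thin}
In the situation of Section~\ref{sec:hermitian}, let $\Lambda=\SU(h)\cap\GL_{n+3}(\BZ[i])$. This is an arithmetic lattice, hence is Zariski dense, and it contains $u(\BZ)$. Let $\Gamma$ be a torsion-free subgroup of finite index in $H\cap\Lambda$. Taking for $\lambda$ a large integer in Proposition~\ref{prop-dense}, we obtain a Zariski dense subgroup $\Gamma*\Phi$ of infinite index in $\Lambda$. For $n=3$ the quadratic form defining $H$ is split over $\mathbb Q$, so $\Gamma$ can be taken isomorphic to a subgroup of finite index in $\Sp_4(\BZ)$.
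\end{example}

\subsection{The classical groups}\label{sec:classical}

We now prove Theorem~\ref{intro-all}. The map from a simple Lie group to the adjoint group has finite kernel and image of finite index. So the statement depends only on the Lie algebra of $G$, and we may choose a convenient group in each local isomorphism class. By Lemma~\ref{lem-consequences}, it is enough to find an irreducible lattice in a semisimple subgroup of rank two which extends freely.

First let $G_0=\SU(h)$ and $V=\BC^\ell$ be as in Section~\ref{sec:hermitian}, with $\ell=n+3$ and $n\in\{2,3\}$. For $n=3$ the group $H$ is simple. For $n=2$ it is locally isomorphic to $\SL_2(\BR)^2$, and we use an irreducible lattice in it. The group $G_0$ is contained in each of the following groups:
\begin{itemize}
\item $\SU(2,\ell-2)$ and $\SL_\ell(\BC)$, acting on $V$;
\item $\SO(4,2\ell-4)$, $\Sp_{2\ell}(\BR)$ and $\SL_{2\ell}(\BR)$, acting on the real vector space $V$, the forms being the real and the imaginary part of $h$;
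\item $\SO_{2\ell}(\BC)$ and $\Sp_{2\ell}(\BC)$, acting on $V\otimes_\BR\BC$;
\item $\Sp(2,\ell-2)$, $\SO^*(2\ell)$ and $\SL_\ell(\BH)$, acting on $\BH^\ell=V\oplus Vj$. Here the Hermitian form has the same Gram matrix $J$ as $h$, and the skew-Hermitian form has Gram matrix $iJ$.
\end{itemize}
In each case the standard module is a sum of one or two copies of $V$ as a real $G_0$-module. Passing to a larger member of the same family adds a trivial summand.

Second, let $G_0=\SO(b)\cong\SO(2,5)$ and $V=\BR^7$ be as in Section~\ref{sec:products}, with $r=n_1=n_2=2$, so that $H\cong\PSL_2(\BR)^2$. In the same way, $G_0$ is contained in $\SL_m(\BR)$ and $\SO_m(\BC)$ for $m\ge7$, and in $\SO(p,q)$ for $p\ge2$, $q\ge5$.

Proposition~\ref{prop-real-transverse}, Lemma~\ref{lem-transfer} and Proposition~\ref{prop-dense} apply to all these groups. We obtain the following ranges, where $2\le p\le q$.

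\medskip
\begin{center}
\begin{tabular}{l|l|l}
$G$ & $H$ locally $\SL_2(\BR)^2$ & $H=\SO_0(2,3)$\\ \hline
$\SL_m(\BR)$, $\SO_m(\BC)$ & $m\ge7$ & $m\ge12$\\
$\SL_m(\BC)$, $\SL_m(\BH)$ & $m\ge5$ & $m\ge6$\\
$\Sp_{2m}(\BR)$, $\Sp_{2m}(\BC)$, $\SO^*(2m)$ & $m\ge5$ & $m\ge6$\\
$\SU(p,q)$, $\Sp(p,q)$ & $q\ge3$ & $q\ge4$\\
$\SO(p,q)$ & $q\ge5$ & $p\ge4$, $q\ge8$
\end{tabular}
\end{center}
\medskip

The groups $\SO(2,3)$, $\SO(2,4)$, $\SO(3,3)$, $\SO_5(\BC)$, $\SO_6(\BC)$ and $\SO^*(8)$ are locally isomorphic to $\Sp_4(\BR)$, $\SU(2,2)$, $\SL_4(\BR)$, $\Sp_4(\BC)$, $\SL_4(\BC)$ and $\SO(2,6)$, respectively. Hence the simple classical groups of higher rank not covered by the middle column are the $18$ classical groups listed in Theorem~\ref{intro-all}. Since there are only finitely many exceptional groups, the last column proves the final sentence of that theorem.

\subsection{The exceptional groups}\label{sec:exceptional}

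We keep $V=\BR^7$, $b$ and $X$ as in the second construction of Section~\ref{sec:classical}. Now we let $G_0=\Spin(b)\cong\Spin(2,5)$ and $u(\lambda)=\exp(\lambda X)\in G_0$. Let $\tilde H\subset G_0$ be the connected subgroup covering $\SO_0(1,2)^2$, and let $\Gamma\subset\tilde H$ be a torsion-free irreducible lattice. It maps injectively to $\SO(b)$, so $\Gamma\setminus\{1\}$ is transverse on $V$ by Proposition~\ref{prop-real-transverse}.

Let $\Sigma\cong\BC^8$ be the spin module of $G_0$. On $\Sigma$ the element $X$ acts by a multiple of the Clifford product $ve$, whose square is zero. The element of the split torus of $\tilde H$ with parameters $t_1,t_2$ has the eigenvalues $e^{(\pm t_1\pm t_2)/2}$ on $\Sigma$. Using the Cartan decomposition of $\tilde H$, we see that for some constant $C$
\begin{equation}\label{eq-spin}
u\text{ has degree }1\text{ on }\Sigma,\qquad\|x\|_\Sigma\le C\|x\|_V\ \text{ for all }x\in\tilde H.
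\end{equation}

Let $G$ be the group of real points of a simply connected algebraic group. We use the following symmetric subalgebras of $\fkg$, or simple factors of such (see \cite{Berger}), together with the usual branching rules for the smallest faithful complex representation $V'$ of $G$.

\medskip
\begin{center}
\begin{tabular}{l|l|l}
$G$ & subalgebra & restriction of $V'$\\ \hline
$F_{4(4)}$ & $\so(4,5)$ & $26=1+9+16$\\
$E_{6(6)}$, $E_{6(2)}$, $E_{6(-14)}$ & $\so(5,5)$, $\so(4,6)$, $\so(2,8)$ & $27=1+10+16$\\
$E_{7(7)}$, $E_{7(-5)}$, $E_{7(-25)}$ & $\so(6,6)$, $\so(4,8)$, $\so(2,10)$ & $56=12+12+32$\\
$E_{8(8)}$, $E_{8(-24)}$ & $\so(8,8)$, $\so(4,12)$ & $248=120+128$
\end{tabular}
\end{center}
\medskip

In each row the last summand is a spin or half-spin module. The other summands are trivial or standard modules, except for the adjoint module $120$. For the complex groups $F_4(\BC)$, $E_6(\BC)$, $E_7(\BC)$ and $E_8(\BC)$ we use the subalgebra of the split real form. We always regard $V'$ as a real representation.

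\subsubsection{Types $F_4$, $E_6$, $E_7$}

Each subalgebra in the first three rows contains $\so(2,5)$ in the standard way. This gives a homomorphism $G_0\to G$ with finite kernel. As a real $G_0$-module, $V'$ is a sum of copies of $V$, of $\Sigma$ and of the trivial module, and $V$ occurs. By \eqref{eq-spin}, Lemma~\ref{lem-transfer} applies with $a=1$.

\subsubsection{Type $E_8$}

We embed $\so(2,5)$ diagonally into
\[
\so(2,5)\oplus\so(5,2)\subset\so(8,8),\qquad\text{or}\qquad\so(2,5)\oplus\so(2,5)\subset\so(4,12).
\]
Write $W=V\otimes_\BR\BC$. The standard module of $\so_{16}(\BC)$ restricts to $W\oplus W\oplus\BC^2$, and a half-spin module restricts to two copies of $\Sigma\otimes_\BC\Sigma$. Hence
\[
V'\cong (W\otimes_\BC W)\oplus V_2,\qquad V_2=({\textstyle\bigwedge^2}W)^{\oplus2}\oplus W^{\oplus4}\oplus\BC\oplus(\Sigma\otimes_\BC\Sigma)^{\oplus2}.
\]
As a real module, $W\otimes_\BC W$ is the sum of two copies of $V^{\otimes2}$. On $\bigwedge^2W$ the coefficient of $\lambda^4$ in $u(\lambda)$ is $\bigwedge^2N$, which vanishes because $N$ has rank one. Together with \eqref{eq-spin}, this shows that $u$ has degree $<4$ on $V_2$. Moreover, $\|x\|_{V_2}$ is bounded by a constant times $\|x\|_V^2$ on $\tilde H$. So Lemma~\ref{lem-transfer} applies with $a=2$.

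\medskip
In all cases the torsion-free group $\Gamma$ maps isomorphically onto an irreducible lattice in the image of $\tilde H$, and $\Gamma\setminus\{1\}$ is transverse on $V'$. By Proposition~\ref{prop-dense} it extends freely in $G$. The only exceptional groups of higher rank which we have not treated are $G_{2(2)}$, $G_2(\BC)$ and $E_{6(-26)}$. This completes the proof of Theorem~\ref{intro-all}.

\section{The non-archimedean case}

\subsection{A flag in general position}

Let $n\ge2$ and $m=n^2-1$. We number rows and columns from $0$ to $n-1$. Define a column vector $v$ and a row vector $\varphi$ with entries in $\BZ[t]$ by
\[
v_j=t^j\ \ (0\le j<n),\qquad\varphi_i=t^{n(i-1)}\ \ (1\le i<n),\qquad\varphi_0=-\sum_{i=1}^{n-1}\varphi_iv_i.
\]
Then $\varphi v=0$, so the line spanned by $v$ lies in the hyperplane defined by $\varphi$. Let $N=v\varphi$ and $u(\lambda)=1+\lambda N$. For an $n\times n$ matrix $M$ we write $M'=M-M_{00}\cdot1$. Thus $M'=0$ if and only if $M$ is scalar.

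\begin{lemma}\label{lem-flag}
The $m$ polynomials $\varphi_iv_j$ with $(i,j)\ne(0,0)$ have leading coefficient $\pm1$, and their degrees are $0,1,\dots,m-1$ in some order. For every matrix $M$,
\begin{equation}\label{eq-flag}
\varphi Mv=\sum_{(i,j)\ne(0,0)}M'_{ij}\,\varphi_iv_j.
\end{equation}
\end{lemma}

\begin{proof}
For $i\ge1$ we obtain the monomials of degrees $0,\dots,n^2-n-1$. The leading term of $\varphi_0$ is $-t^{n^2-n-1}$. So for $i=0$ and $j=1,\dots,n-1$ we obtain the degrees $n^2-n,\dots,n^2-2$. The formula holds because $\varphi v=0$ and $M'_{00}=0$.
\end{proof}

Lemma~2.1 of \cite{Ts} also separates the entries of a matrix by powers of one element, after raising the entries to a high power by means of a symmetric power representation. Here a field extension takes the place of the symmetric power, so that $n$ does not change.

\subsection{Local fields}

\begin{theorem}\label{thm-padic}
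Let $F$ be a non-archimedean local field, and let $E=F(\theta)$ be a finite extension of degree $\ge n^2-1$.
\begin{enumerate}
\item Let $\Gamma_1,\Gamma_2\subset\PGL_n(F)$ be discrete subgroups. There is $g\in\SL_n(E)$ such that $\Gamma_1$ and $g\Gamma_2g^{-1}$ generate their free product, and this group is discrete in $\PGL_n(E)$.
\item Suppose that $F$ has characteristic $0$. Then every infinite discrete subgroup of $\SL_n(F)$ without non-trivial scalar matrices extends freely in $\SL_n(E)$, regarded as the group of $F$-points of $\mathrm{Res}_{E/F}\SL_n$.
\end{enumerate}
\end{theorem}

Both $\SL_n$ and $\mathrm{Res}_{E/F}\SL_n$ have $F$-rank $n-1$.

\begin{proof}
We substitute $\theta$ for $t$ and use the maximum norm on $V=E^n$. Since $NV=Ev$, we have $\tau(M)=|\varphi Mv|/\|M\|$. By Lemma~\ref{lem-flag}, the elements $\varphi_iv_j\in E$ with $(i,j)\ne(0,0)$ are linearly independent over $F$. All norms on a finite-dimensional $F$-vector space are equivalent, so \eqref{eq-flag} gives $c>0$ with
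\[
|\varphi Mv|\ge c\,\|M'\|\qquad\text{for all }M\in\GL_n(F).
\]

Let $\Gamma\subset\PGL_n(F)$ be discrete. Choose $0<\eta<1$ such that no element of $\Gamma\setminus\{1\}$ has a representative at distance $<\eta$ from the identity matrix. If $\|M'\|<\eta\|M\|$, then $|M_{00}|=\|M\|$ and hence $\|M_{00}^{-1}M-1\|<\eta$. So every $M$ representing an element of $\Gamma\setminus\{1\}$ satisfies $\|M'\|\ge\eta\|M\|$, and therefore $\tau(M)\ge c\eta$.

Thus $\Gamma\setminus\{1\}$ is transverse, and (1) follows from Proposition~\ref{prop-free}. For (2), regard $V$ as a vector space over $F$ and restrict $u$ to $F$. This does not change $N$, and it changes the norm only up to equivalence. Since $\mathfrak{sl}_n(E)$ is simple over $F$, Proposition~\ref{prop-dense} applies.
\end{proof}

\begin{corollary}\label{cor-local}
Let $F$ be a non-archimedean local field.
\begin{enumerate}
\item If $F$ has positive characteristic, then the free product of two discrete subgroups of $\PGL_n(F)$ is isomorphic to a discrete subgroup of $\PGL_n(F)$.
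\item In any characteristic, the free product of two discrete subgroups of $\SL_n(F)$ is isomorphic to a discrete subgroup of $\SL_{n(n+1)(n+2)}(F)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), note that $\mathbb F_q((t))$ is generated by $t$ and has degree $m$ over its subfield $\mathbb F_q((t^m))$, to which it is isomorphic as a topological field. For (2), embed $\SL_n(F)$ as a block in $\SL_{n+1}(F)$, where it contains no non-trivial scalars. Apply the theorem to the unramified extension $E$ of degree $(n+1)^2-1=n(n+2)$, and regard $E^{n+1}$ as a vector space over $F$.
\end{proof}

\subsection{Polynomial rings}

For an integral domain $R$, we denote by $\PSL_n(R[t])$ the quotient of $\SL_n(R[t])$ by its scalar matrices.

\begin{corollary}\label{cor-poly}
Let $R$ be an integral domain and let $n\ge2$. There are injective homomorphisms
\begin{align*}
\PSL_n(R[t])*\PSL_n(R[t])&\longrightarrow\PSL_n(R[t]),\\
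\SL_n(R[t])*\SL_n(R[t])&\longrightarrow\SL_{n+1}(R[t]).
\end{align*}
\end{corollary}

\begin{proof}
Let $k$ be the field of fractions of $R[t]$, with the absolute value $|f|=e^{\deg f}$, and let $V=k^n$. Let $M\in\SL_n(R[t^m])$ be non-scalar. By Lemma~\ref{lem-flag}, the non-zero terms in \eqref{eq-flag} have pairwise different degrees modulo $m$. Hence $|\varphi Mv|\ge\|M'\|\ge1$.

If we had $\|M'\|<\|M\|$, then $|M_{00}|=\|M\|>1$ and $|\det M|=|M_{00}|^n>1$, which is absurd. So $\tau(M)\ge1$. Now apply Proposition~\ref{prop-free} to $\Gamma_1=\Gamma_2=\PSL_n(R[t^m])\cong\PSL_n(R[t])$, with $\lambda$ a high power of $t$. Since $u(\lambda)\in\SL_n(R[t])$, we obtain the first homomorphism.

The same construction for $n+1$ gives a homomorphism from $\SL_n(R[t])*\SL_n(R[t])$ to $\SL_{n+1}(R[t])$. It is injective because $\SL_n(R[t])$ injects into $\PSL_{n+1}(R[t])$.
\end{proof}

\end{document}
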